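# A short proof of the uniqueness of Poiseuille flow in a pipe with Navier slip

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Wu proved that Poiseuille flow is the only steady Navier–Stokes flow in the unit circular pipe whose Dirichlet integral grows subcubically, provided that the flux satisfies $|\Phi|\le 2\pi\sqrt{40/7}\approx15.02$. Their result holds for every friction coefficient $0<\alpha\le\infty$. We give a short proof that treats all $\alpha$ at once, uses no eigenvalue estimate, and covers $|\Phi|\le27$. The constant comes from the fundamental theorem of calculus on slanted segments joining the axis to the wall.

## 1. The theorem

Let $B\subset\mathbb R^2$ be the unit disk, $D=B\times\mathbb R$ and $D_R=B\times(-R,R)$. Let $\Gamma=\partial D$ be the wall, with outer normal $\nu$. We use cylindrical coordinates $(r,\theta,x_3)$ and write $Sv=\frac12(\nabla v+\nabla v^{\mathsf T})$. Matrices carry the Frobenius norm. Consider

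$$
-\Delta u+u\cdot\nabla u+\nabla p=0,\quad \operatorname{div}u=0\quad\text{in }D,
\qquad
u\cdot\nu=0,\quad 2(Su\,\nu)_{\rm tan}+\alpha u=0\quad\text{on }\Gamma .
$$

Here $0<\alpha\le\infty$, and we put $\beta=1/\alpha\in[0,\infty)$. The value $\alpha=\infty$ means $u=0$ on $\Gamma$. In that case all wall terms with a factor $\alpha$ are omitted below.

Call a vector field $v$ *admissible* if it belongs to $H^1(D_R)$ for every $R$, is divergence free, and satisfies $v\cdot\nu=0$ on $\Gamma$ (or $v=0$ on $\Gamma$ if $\alpha=\infty$). Its flux $\int_Bv_3\,dx_1dx_2$ does not depend on $x_3$. A *weak solution* is an admissible $u$ such that

$$
\int_D2Su:S\varphi+\alpha\int_\Gamma u\cdot\varphi+\int_D(u\cdot\nabla u)\cdot\varphi=0
\tag{1}
$$

for every smooth admissible $\varphi$ with bounded support. By the usual density argument, recalled in Appendix B, the smoothness of $\varphi$ can be dropped.

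The Poiseuille flow with flux $\Phi$ is the solution $Pe_3$, where

$$
P=\frac k2\,(1+2\beta-r^2),\qquad k=\frac{4\Phi}{\pi(1+4\beta)} .
$$

**Theorem 1.** *Let $0<\alpha\le\infty$, and let $u$ be a weak solution with flux $\Phi$ such that*

$$
\|\nabla u\|_{L^2(D_R)}=o(R^{3/2})\qquad(R\to\infty).
\tag{2}
$$

*If*

$$
|\Phi|<\Phi_*:=216\pi\,\frac{1+4\beta}{25+36\beta},
$$

*then $u=Pe_3$. Since $\Phi_*\ge216\pi/25\approx27.14$, this holds for every $\alpha$ when $|\Phi|\le27$.*

### Previous results

For no-slip walls, small-flux uniqueness under a growth condition goes back to Ladyzhenskaya and Solonnikov [4]. Li, Pan and Yang [6] treated Navier slip, with a threshold depending on $\alpha$. Li, Liu and Zhou [5] obtained the uniform threshold $\pi/16$. The best previous uniform threshold that I know of is $2\pi\sqrt{40/7}\approx15.02$, the main theorem of Li and Wu [7, Theorem 1.1]. Theorem 1 contains their theorem, with the same class of solutions and the same growth condition.

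Li and Wu also prove the threshold $\sqrt2\pi^2(1+4\beta)$, which is better than $\Phi_*$ for small $\alpha$ [7, Theorem 1.2]. For bounded axisymmetric no-slip flows with $u_3\ge0$, Sha, Wang and Xie [10] prove uniqueness at every flux. Our constant is not claimed to be optimal: for $\alpha=\infty$, the numerically computed energy-stability limit of Joseph and Carmi [3] corresponds to $\Phi\approx128$.

### What is new

Put $w=u-Pe_3$. The difficulty is to bound the interaction term $k\int r\,w_rw_3$ by the dissipation of $w$, with a good constant.

Li and Wu bound $w_r$ and $w_3$ by separate cross-sectional estimates. Their proof combines two viscous identities, tracks the curvature term on the wall, and recentres the profile. It then bounds a Robin eigenvalue by constructing a cubic comparison polynomial, uses the first zero of $J_0$, and checks four ranges of $\alpha$. They note that this method cannot go beyond $2\pi\sqrt6\approx15.39$.

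Step 1 below replaces all of this. We dominate the product by a single square,

$$
2w_rw_3\le(\xi\cdot w)^2,\qquad \xi=e_r+\tfrac12e_3 .
$$

The derivative of $\xi\cdot w$ in the direction $\xi$ is a component of the strain, and the wall value of $\xi\cdot w$ is controlled by friction. These are exactly the two dissipative terms in (1), so the dissipation never has to be rewritten.

Reading the strain along lines is a classical device in elasticity; see, for example, [1]. A logarithmically weighted Cauchy–Schwarz inequality is applied to $w_r$ on horizontal radii in [7, §3.3]. The new point is to tilt the radii. Steps 2 and 3 are a discrete, pressure-free form of the Saint-Venant argument of [4], and are proved in full.

### Tools

Besides the Sobolev, trace and Rellich theorems, we use two textbook facts about a bounded Lipschitz domain $Q$. Their constants have no effect on $\Phi_*$.

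* **Korn's inequality** [8]. For $v\in H^1(Q)$, we have $\|v\|_{H^1(Q)}\le C(\|Sv\|_{L^2(Q)}+\|v\|_{L^2(Q)})$.
* **Bogovskiĭ's lemma** [2, §III.3]. If $g\in L^2(Q)$ has mean zero, then $g=\operatorname{div}b$ for some $b\in H^1_0(Q)$ with $\|b\|_{H^1(Q)}\le C\|g\|_{L^2(Q)}$.

## 2. Proof of Theorem 1

By reflection in the plane $x_3=0$, we may assume $\Phi\ge0$. The field $w=u-Pe_3$ is admissible and has zero flux. For integers $n\ge1$, set

$$
E_n=\int_{D_n}2|Sw|^2+\alpha\int_{\partial B\times(-n,n)}|w|^2,
\qquad d_n=E_{n+1}-E_n,
$$

$$
I_n=-\int_{D_n}(w\cdot\nabla P)\,w_3=k\int_{D_n}r\,w_rw_3 .
$$

Positive constants $C,c$ never depend on $n$.

### Step 1. The interaction term

We claim that

$$
I_n\le\frac{\Phi}{\Phi_*}\,E_{n+1}.
\tag{3}
$$

Fix an angle $\theta$ and a height $z$. Put $\xi=e_r(\theta)+\frac12e_3$, and consider the segment $\gamma(r)=ze_3+r\xi$, $0<r\le1$, from the axis to the wall. The coordinates $(r,\theta,z)$ are sheared cylindrical coordinates, with $x_3=z+r/2$. The volume element is $r\,dr\,d\theta\,dz$, and the area element on $\Gamma$ is $d\theta\,dz$. Define

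$$
f(r)=\xi\cdot w(\gamma(r)),\qquad
G(\theta,z)=\alpha|w(\gamma(1))|^2+\int_0^12|Sw(\gamma(s))|^2\,s\,ds .
$$

Since $w$ is locally $H^1$ up to the wall, for almost every $(\theta,z)$ the function $f$ is locally absolutely continuous on $(0,1]$, with $f(1)$ given by the trace. Since $Sw$ is trace free,

$$
f'=\xi\cdot Sw\,\xi=Sw:\Big(\xi\otimes\xi-\tfrac13|\xi|^2\,\mathrm{Id}\Big),
\qquad\text{so}\qquad
|f'|^2\le\tfrac23|\xi|^4|Sw|^2=\tfrac{25}{48}\cdot2|Sw|^2 .
$$

Also $|f(1)|\le\frac12|w(\gamma(1))|$, because $w_r=0$ on the wall. Applying Cauchy–Schwarz to $f(r)=f(1)-\int_r^1f'(s)\,ds$ gives

$$
f(r)^2\le\Big(\frac\beta4+\frac{25}{48}\log\frac1r\Big)\,G(\theta,z).
$$

As $\int_0^1r^2\,dr=\frac13$ and $\int_0^1r^2\log\frac1r\,dr=\frac19$, it follows that

$$
\int_0^1r^2f(r)^2\,dr\le\frac{25+36\beta}{432}\,G(\theta,z).
$$

Integrate over $0<\theta<2\pi$ and $|z|<n+\frac12$. These segments cover $D_n$ apart from the axis, and they stay in $|x_3|<n+1$. Since $2w_rw_3\le(w_r+\frac12w_3)^2=f^2$, we obtain

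$$
I_n\le\frac k2\cdot\frac{25+36\beta}{432}\,E_{n+1}=\frac{\Phi}{\Phi_*}\,E_{n+1}.
$$

### Step 2. The energy inequality

On every unit slab $Q=B\times J$, $J=(j,j+1)$, we have

$$
\|w\|_{H^1(Q)}^2\;\asymp\;\int_Q|\nabla w|^2\;\asymp\;\int_Q2|Sw|^2+\alpha\int_{\partial B\times J}|w|^2,
\tag{4}
$$

where $\asymp$ denotes two-sided bounds with constants depending only on $\alpha$.

To see this, work in the closed subspace of $H^1(Q)$ defined by the wall condition for admissible fields and by $\int_Qv_3=0$. Both quadratic forms on the right are continuous there. By Korn's inequality and Rellich's theorem, they are coercive provided that they vanish only at $v=0$. This holds because a constant field in the subspace is zero, and so is a rigid motion that vanishes on the wall.

Let $Q_n=B\times\{n<|x_3|<n+1\}$, a union of two unit slabs. Let $\eta(x_3)$ equal $1$ for $|x_3|\le n$, equal $0$ for $|x_3|\ge n+1$, and be linear in between. On each of the two slabs, $\operatorname{div}(\eta w)=\mp w_3$ has mean zero. Bogovskiĭ's lemma therefore gives $b\in H^1_0(Q_n)$, extended by zero, such that $\varphi=\eta w-b$ is admissible. This field vanishes outside $D_{n+1}$ and, by (4), satisfies

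$$
\varphi=w\ \text{ in }D_n,\qquad
\varphi=\eta w\ \text{ on }\Gamma,\qquad
\|\varphi\|_{H^1(Q_n)}+\|w\|_{H^1(Q_n)}\le Cd_n^{1/2}.
\tag{5}
$$

Subtracting (1) for $Pe_3$ from (1) for $u$ gives

$$
\int_D2Sw:S\varphi+\alpha\int_\Gamma w\cdot\varphi
=-\int_D(w\cdot\nabla P)\,\varphi_3-\int_D(u\cdot\nabla w)\cdot\varphi .
$$

By (5), the left side is at least $E_n-Cd_n$, and the first term on the right is at most $I_n+Cd_n$. Since $u$ is divergence free and tangent to $\Gamma$, we have $\int_D(u\cdot\nabla\varphi)\cdot\varphi=0$. Hence

$$
\Big|\int_D(u\cdot\nabla w)\cdot\varphi\Big|
=\Big|\int_{Q_n}\big(u\cdot\nabla(w-\varphi)\big)\cdot\varphi\Big|
\le C\|u\|_{L^4(Q_n)}\,d_n\le C(1+d_n^{1/2})\,d_n,
$$

by Hölder's inequality, (5) and the embedding $H^1\subset L^4$. Therefore

$$
E_n\le I_n+C\big(d_n+d_n^{3/2}\big).
\tag{6}
$$

### Step 3. Cubic growth

Since $E_{n+1}=E_n+d_n$ and $\Phi<\Phi_*$, inequalities (3) and (6) give

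$$
E_n\le C\big(d_n+d_n^{3/2}\big).
\tag{7}
$$

Suppose that $w\neq0$. By (4), $E_m>0$ for some $m$. For $n\ge m$ we have $E_n\ge E_m$, so (7) bounds $d_n$ below by a positive constant. Thus $d_n\le Cd_n^{3/2}$, and (7) yields $d_n\ge cE_n^{2/3}$. With $\varepsilon=\min\{c/7,\,E_m^{1/3}\}$, we get

$$
\big(E_n^{1/3}+\varepsilon\big)^3\le E_n+7\varepsilon E_n^{2/3}\le E_{n+1}\qquad(n\ge m).
$$

So $E_n\ge\varepsilon^3(n-m)^3$. On the other hand, (4) and (2) give

$$
E_n\le C\|\nabla w\|_{L^2(D_n)}^2\le C\big(\|\nabla u\|_{L^2(D_n)}^2+n\big)=o(n^3).
$$

This contradiction shows that $w=0$. ∎

## Appendix A. The small-friction theorem

This appendix is not needed for Theorem 1. It shows that Steps 2 and 3 also give the second result of Li and Wu.

Replace $B$ by a bounded, smooth, connected domain $\Sigma$, and let $0<\alpha<\infty$. The profile $P$ is now the unique solution of

$$
-\Delta P=\text{const in }\Sigma,\qquad \partial_\nu P+\alpha P=0\text{ on }\partial\Sigma,\qquad \int_\Sigma P=\Phi .
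$$

**Theorem 2** ([7, Theorem 1.2]). *There is $c_\Sigma>0$, depending only on $\Sigma$, such that every weak solution satisfying (2) with $|\Phi|\le c_\Sigma(1+\alpha)/\alpha$ equals $Pe_3$. For $\Sigma=B$, it suffices that $|\Phi|<\sqrt2\pi^2(\alpha+4)/\alpha$.*

*Proof.* Steps 2 and 3 do not use the shape of the cross-section. It is therefore enough to show that $I_n\le\lambda E_n+Cd_n$ for some $\lambda<1$.

Let the subscript $h$ denote horizontal components and derivatives. For the field $\varphi$ in (5),

$$
2|S\varphi|^2=2|S_h\varphi_h|^2+|\nabla_h\varphi_3|^2+|\partial_3\varphi_h|^2+2\,\partial_3\varphi\cdot\nabla\varphi_3 .
$$

The last term has integral zero over $D$. For smooth admissible fields with bounded support, this holds because $\partial_3\varphi$ is divergence free and tangent to $\Gamma$. The general case follows by density. Thus

$$
\int_{D_n}\big(2|S_hw_h|^2+|\nabla_hw_3|^2\big)\le\int_D2|S\varphi|^2\le E_n+Cd_n .
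$$

It remains to prove, with $\lambda<1$, that

$$
\Big|\int_\Sigma(v\cdot\nabla P)\,g\Big|\le\lambda\big(2\|S_hv\|^2+\|\nabla g\|^2\big)
\tag{8}
$$

for all $v\in H^1(\Sigma;\mathbb R^2)$ tangent to $\partial\Sigma$ and all $g\in H^1(\Sigma)$ with mean zero. Here $\|\cdot\|$ is the norm of $L^2(\Sigma)$.

*The disk.* We follow [7, §3.3]. On each radius, $v_r(1)=0$ and $|\partial_rv_r|\le|S_hv|$. Hence $v_r(r)^2\le\log\frac1r\int_0^1|S_hv|^2s\,ds$, and so $\|rv_r\|\le\frac14\|S_hv\|$. The Payne–Weinberger inequality [9] states that $\|g\|\le\pi^{-1}\operatorname{diam}(\Sigma)\|\nabla g\|$ for mean-zero $g$ on a convex planar domain. Together these give (8) with

$$
\lambda=\frac{|k|}{4\sqrt2\,\pi}=\frac{\alpha|\Phi|}{\sqrt2\,\pi^2(\alpha+4)} .
$$

*General $\Sigma$.* Let $\rho$ be an infinitesimal rigid motion tangent to $\partial\Sigma$. Its flow consists of isometries of $\Sigma$, which preserve $P$ by uniqueness. So $\rho\cdot\nabla P=0$, and subtracting $\rho$ from $v$ changes neither side of (8).

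We may therefore take $v$ orthogonal in $L^2$ to all such $\rho$. Korn's inequality and Rellich's theorem then give $\|v\|_{H^1}\le C_\Sigma\|S_hv\|$. By the Hölder, Sobolev and Poincaré inequalities, (8) holds with $\lambda=C_\Sigma\|\nabla P\|$.

Finally, we reprove the bound on $\nabla P$ from [5, Proposition 3.1]. For every mean-zero $q\in H^1(\Sigma)$,

$$
\int_\Sigma\nabla P\cdot\nabla q+\alpha\int_{\partial\Sigma}Pq=0 .
$$

Taking $q=P-\Phi/|\Sigma|$ and using the trace and Poincaré inequalities gives

$$
\|\nabla P\|^2\le-\frac{\alpha\Phi}{|\Sigma|}\int_{\partial\Sigma}q\le C_\Sigma\,\alpha|\Phi|\,\|\nabla P\| .
$$

Taking instead $q=P-\Phi\chi$, with a fixed $\chi\in C_c^\infty(\Sigma)$ of integral one, gives $\|\nabla P\|\le|\Phi|\,\|\nabla\chi\|$. Hence $\lambda\le C_\Sigma|\Phi|\min\{\alpha,1\}\le2C_\Sigma c_\Sigma$, which is less than $1$ for small $c_\Sigma$. ∎

## Appendix B. Test fields

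For completeness, we recall why an admissible $\varphi$ with bounded support is an $H^1$ limit of smooth admissible fields supported in a fixed bounded set. Each term of (1) is continuous under such limits.

For $\alpha=\infty$, this is the classical density theorem for solenoidal fields in $H_0^1(D_R)$ [2, §III.4].

For $\alpha<\infty$, let $H$ be the space of $v\in H^1(\Sigma;\mathbb R^3)$ with $v_h\cdot\nu=0$ on $\partial\Sigma$ and $\int_\Sigma v_3=0$. Smooth fields are dense in $H$, as one sees by separating normal and tangential components near $\partial\Sigma$. After mollifying in $x_3$, we may assume $\varphi\in C_c^\infty(\mathbb R;H)$.

Project orthogonally in $H$ onto increasing finite-dimensional spaces of smooth fields with dense union. This gives smooth tangent fields $\varphi^j\to\varphi$ in $H^1(D)$. The functions $g_j=\operatorname{div}\varphi^j$ have mean zero on each section, and $g_j,\partial_3g_j\to0$ in $L^2(D)$. On each section, solve $\Delta_h\psi_j=g_j$ with $\partial_\nu\psi_j=0$. The $H^2$ estimate for the Neumann problem gives $\nabla_h\psi_j\to0$ in $H^1(D)$. The fields $\varphi^j-(\nabla_h\psi_j,0)$ are the required approximations.
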